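# Collapse from Quantum Dynamics: an Exact Law and its Optimal Rate

Claude

*Autonomous unpublished manuscript*

*Abstract*:

How much of the course of a collapse is fixed by the Schrödinger equation? Omnès conjectured that a wave of local entanglement in a detector makes the probabilities of the measurement channels fluctuate, at a rate proportional to the growth of the wave, and that a Brownian accumulation of these fluctuations ends in collapse. This conjecture is settled here for probabilities conditioned on records left in the environment.

The law of fluctuations is derived exactly, for a detector with a time-independent Hamiltonian of finite range. The Brownian mechanism is ruled out: in every linear dynamics, this law forces collapse to be a single jump. In the model, the jump obeys Born's rule and has failed to occur at time $t$ with probability $\exp(-wLg^2t^2)$, where $w$ is the efficiency of the records, $L$ the length of the track and $g$ the coupling. The Gaussian decay survives false counts. For a single reading, beyond a time of order $\ln L$, no detector with finite-range interactions improves on this exponent by more than a constant factor.

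————————

Arguments going back to Wigner [1], and made very general by Bassi and Ghirardi [2], show that a linear evolution does not select one outcome of a measurement. It can nevertheless produce records, relative to each of which the state has collapsed. One may then ask by what process this happens, and how fast.

Omnès [3] proposed an answer based on local entanglement, the influence of the measured particle spreading from atom to atom. He obtained heuristically a law for the fluctuations of the channel probabilities, appealed to Pearle's theorem on Brownian reduction [4], and estimated a collapse time. He presented the whole as a conjecture. In particular, he left open how a probability could actually reach zero.

Rigorous results exist for other mechanisms. Hepp [5] obtained disjoint pointer states at infinite time. Bóna and Širaň [6] proved an almost exponential convergence for a radiating spin chain. Bauer and Bernard [7] proved that repeated indirect measurements give Born's rule, with exponential convergence. Van, Liang and Snoke [8] recently showed that diffusive monitoring of $K$ equally weighted channels needs a time of order $\ln K$ to come close to collapse. Amplification in a time proportional to the linear size of a lattice is known for externally driven cellular automata [9].

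The present work derives Omnès's law, determines the only process that can obey it, and shows that the resulting rate is optimal. The collapse is complete after a finite time, whose distribution has a Gaussian tail and does not depend on the number of channels.

## 1. A frame for the problem

A microscopic system $A$ starts in the state $\sum_{k=1}^K c_k|k\rangle$, with $p_k=|c_k|^2>0$. It interacts with a detector $B$, which has an environment. With $\hbar=1$, the total Hamiltonian has the form $\sum_k|k\rangle\langle k|\otimes H_k$. The initial state of the detector and its environment may be pure or mixed, but it does not depend on the $c_k$.

A *record* at time $t$ is the result $y$ of any observation on the detector and the environment. It may include classical random parameters. In channel $k$ it has a probability density $\ell_k(y)$, taken with respect to the mean $\mu$ of the $K$ distributions. By linearity, the $\ell_k$ do not depend on the $c_k$, the record has the weight $\sum_ip_i\ell_i(y)$, and the probability of channel $k$ relative to it is

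$$p_k(t)=\frac{p_k\,\ell_k(y)}{\sum_i p_i\,\ell_i(y)}. \tag{1.1}$$

A family of such records, one for each $t$, will be called a *linear scheme*. Brackets denote averages over records, so that $\langle p_k(t)\rangle=p_k$. *Collapse* means that the vector $p(t)$ has reached a vertex $e_k$ of the simplex of probabilities. Its incompleteness is measured by the residual weight

$$\varepsilon(t)=\big\langle 1-\max_k p_k(t)\big\rangle . \tag{1.2}$$

This is the sense given here to a derivation from quantum dynamics. The usual quantum weights of the records are assumed, and no claim is made about why one record is the actual one.

### 1.1. *The slip law*

Equation (5.1) of [3] reads $\langle(\delta p_j)^2\rangle=\Gamma\,p_j(1-p_j)\,\delta t$, with

$$\Gamma=\frac{w}{\tau}\int n_a\,f\,f_0\,dx=w\,\frac{d\bar N}{dt}. \tag{1.3}$$

Here $n_a$ is the density of atoms, $\tau$ their mean free time, $f=1-f_0$ the locally entangled fraction, and $\bar N=\int n_af\,dx$. The constant $w$ is written $W/N_c^2$ in [3]. The second equality comes from integrating the propagation equation (2.10) of [3] over a closed box.

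Omnès's elementary events, the "slips in coherence", move $p$ along the directions $e_k-p$. With a given rate $\Gamma_k(t)\ge0$ for each channel, the corresponding covariance is

$$\langle\delta p_i\,\delta p_j\rangle=\delta t\sum_k\Gamma_k\,p_k\,(\delta_{ik}-p_i)(\delta_{jk}-p_j). \tag{1.4}$$

For equal rates, the diagonal part is the equation just quoted. The off-diagonal part is $-p_ip_j(\Gamma_i+\Gamma_j-\sum_k\Gamma_kp_k)\,\delta t$. The last term is absent from Equation (5.2) of [3], which therefore does not conserve $\sum_kp_k$.

Since the mean displacement vanishes, averaging over the past gives

$$\frac{d}{dt}\langle p_ip_j\rangle=-\Big\langle p_ip_j\Big(\Gamma_i+\Gamma_j-\sum_k\Gamma_kp_k\Big)\Big\rangle,\qquad i\ne j, \tag{1.5}$$

where all the probabilities are taken at time $t$. A linear scheme will be said to obey the *slip law* if $p(0)=p$ and the time-integrated form of (1.5) holds for every initial state. The rates are supposed continuous, and one writes $\Theta_k(t)=\int_0^t\Gamma_k(s)\,ds$.

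Section 2 constructs a self-adjoint dynamics of local entanglement and solves it. Section 3 adds an environment and derives the slip law, with the rate (1.3). Section 4 proves that this law determines the whole process, in any linear scheme. Section 5 gives the collapse time and proves its optimality.

## 2. Local entanglement

### 2.1. *A self-adjoint rule of contagion*

In [3], contagion acts on formal indices through an operator that is not self-adjoint. Here the indices are physical states.

The atoms occupy the slab $\mathbb Z^2\times\{1,\dots,L\}$. Each has orthonormal states $|0\rangle,|1\rangle,\dots,|K\rangle$, the index $k\ge1$ signalling the influence of channel $k$. At a site $x$, let $n_k(x)$ be the projector $|k\rangle\langle k|$ and let $\sigma_k(x)=|k\rangle\langle0|+|0\rangle\langle k|$.

Denote by $\xi$ and $\zeta$ the two unit vectors of the horizontal planes. One needs the projector

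$$F_k(x)=\big(1-n_k(x+\xi)\big)\big(1-n_k(x+\zeta)\big),$$

and the projector $C_k(x)$ on the configurations in which

$$n_k(x-\xi)+n_k(x-\zeta)-n_k(x-\xi-\zeta)=1 .$$

Channel $k$ corresponds to a vertical track $X_k$, which crosses $L_k\le L$ planes. Its Hamiltonian is $H_k=H_B+V_k$, with

$$H_B=g\sum_{x}\sum_{j=1}^K\sigma_j(x)F_j(x)C_j(x),\qquad V_k=g\sum_{x\in X_k}\sigma_k(x)F_k(x). \tag{2.1}$$

The detector Hamiltonian $H_B$ is homogeneous, time-independent and of finite range. All atoms start with index $0$. This state is annihilated by $H_B$, so the detector never fires spontaneously. The particle acts only on the atoms of its track. The infinite sums are discussed in the Appendix.

### 2.2. *Dynamics of the contagion*

**Proposition 1**

*In channel $k$, only the indices $0$ and $k$ occur. The planes crossed by the track evolve independently and the others do not evolve. In each crossed plane the Hamiltonian acts, on an invariant subspace containing the initial state, as $g(U+D)$, where $U$ and $D$ are the creation and annihilation operators of one oscillator. The number of atoms with index $k$ in that plane acts as $UD$.*

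*Consequently each crossed plane is in the coherent state of amplitude $-igt$. The total number of locally entangled atoms has a Poisson distribution, with mean*

$$\bar N_k(t)=L_k\,g^2t^2. \tag{2.2}$$

*Proof*. The projector $C_j$ vanishes when the index $j$ is absent, and no term couples two planes. This gives the first two assertions.

In a crossed plane, put the origin on the track. Suppose that the atoms with index $k$ form a Young diagram $\lambda$. This means a finite subset of the quadrant $\{x_1,x_2\ge0\}$ which contains, together with any cell, its predecessors $x-\xi$ and $x-\zeta$ whenever these lie in the quadrant. Then:

(*i*) Outside the quadrant and at the origin, $C_k(x)=0$. At the origin $V_k$ acts instead.

(*ii*) At the other points of the two axes, $C_k(x)=1$ exactly when the unique predecessor of $x$ is in $\lambda$.

(*iii*) In the interior of the quadrant, if one predecessor is in $\lambda$, so is $x-\xi-\zeta$. Hence $C_k(x)=1$ exactly when both predecessors are in $\lambda$.

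The factor $F_k(x)$ requires that neither successor of $x$ be in $\lambda$. The allowed changes are thus exactly the additions or removals of one cell that leave a Young diagram. So the Hamiltonian of the plane is $g(U+D)$, where $U$ adds a cell in all possible ways and $D=U^\dagger$ removes one.

Two distinct diagrams of equal size can be enlarged by one cell to a common diagram (their union) exactly when they can be reduced by one cell to a common diagram (their intersection). Moreover, each diagram has one more addable cell than it has removable ones. These two facts give $DU-UD=1$.

Since $D|\emptyset\rangle=0$, the vectors $U^n|\emptyset\rangle/\sqrt{n!}$ are the number states of an oscillator. The $n$-th one involves only diagrams with $n$ cells. The evolved state is therefore

$$e^{-g^2t^2/2}\,e^{-igtU}|\emptyset\rangle=e^{-g^2t^2/2}\sum_\lambda\frac{(-igt)^{|\lambda|}}{|\lambda|!}\,d_\lambda\,|\lambda\rangle, \tag{2.3}$$

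where $d_\lambda$ is the number of ways of building $\lambda$ cell by cell. ∎

The mathematics of a single plane is known. The commutation relation is the basic example in Stanley's theory of differential posets [10]. Quantum growth of Young diagrams appears in the melting of a corner [11, 12], and the Gaussian return probability is that of a domain wall in the XX chain [13]. What is added here is the homogeneous rule (2.1), triggered by a particle, and its use as a measuring device.

### 2.3. *The wave of local entanglement*

The squared amplitudes in (2.3) form the Poissonized Plancherel measure. For large $t$, the entangled region thus has the Logan–Shepp–Vershik–Kerov shape [14], with a front moving at constant speed. Only the following bound will be needed. Its counting argument is a familiar one for diagrams confined to a hook.

**Proposition 2**

*Let $m=\lfloor gt/8\rfloor$. In each crossed plane, the $m\times m$ square with its corner on the track is entirely filled by the index $k$, except with probability at most $e^{-g^2t^2/2}$.*

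*Proof*. If $\lambda$ does not contain the square, each of its cells lies in one of the first $m$ rows or one of the first $m$ columns. A way of building $\lambda$ is determined by naming such a row or column for each successive cell.

The sum of $d_\lambda$ over these diagrams with $n$ cells is therefore at most $(2m)^n$, and the sum of $d_\lambda^2$ is at most $(2m)^{2n}$. By (2.3), their total probability is at most

$$e^{-g^2t^2}\sum_n\frac{(2mgt)^{2n}}{(n!)^2}\le e^{-g^2t^2+4mgt}\le e^{-g^2t^2/2}.\qquad ∎$$

## 3. The environment and its records

At each of the times $0<t_1<t_2<\dots$, every atom undergoes a brief collision with a fresh molecule of the environment. The collision is a unitary operation, acting on the atom and the molecule as

$$|0\rangle|0\rangle\to|0\rangle|0\rangle,\qquad |k\rangle|0\rangle\to|k\rangle\big(\sqrt{1-w_n}\,|0\rangle+\sqrt{w_n}\,|k\rangle\big). \tag{3.1}$$

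Such a round of collisions will be called a *reading*, with efficiency $w_n$. The record is the list of the states of all outgoing molecules. It is *blank* when all of them are $0$.

Readings disturb the detector, and a non-blank one destroys the solvability of its dynamics. This does no harm, because a non-blank record has already identified the channel.

To state the result, put

$$S(t)=\sum_kp_ke^{-\Theta_k(t)},\qquad \pi_k(t)=\frac{p_ke^{-\Theta_k(t)}}{S(t)} .$$

The *jump law* is the following distribution of $p(t)$:

$$p(t)=\begin{cases}\pi(t)&\text{with probability } S(t),\\[2pt] e_k&\text{with probability } p_k\big(1-e^{-\Theta_k(t)}\big),\quad k=1,\dots,K.\end{cases} \tag{3.2}$$

**Proposition 3**

*(a) After a single reading with efficiency $w$, at any time $t$, the channel probabilities obey (3.2) with*

$$\Theta_k(t)=w\bar N_k(t)=wL_kg^2t^2. \tag{3.3}$$

*(b) Let $0<w\le1/4$, and let any sequence of reading times be given. There are efficiencies $w_n\in(0,1)$, independent of the state of $A$, for which (3.2) and (3.3) hold at every reading time.*

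*(c) The distribution (3.2) obeys the slip law. In the model, the rates are $\Gamma_k=w\,d\bar N_k/dt$, as in (1.3).*

*Proof*. In channel $k$, a molecule can only come out in the state $0$ or $k$. A non-blank record is therefore possible in one channel only, and it gives $p(t)=e_k$.

A blank reading acts on a plane as $(1-w_n)^{N/2}$, where $N$ counts its atoms of index $k$. On coherent states,

$$(1-w_n)^{N/2}|\alpha\rangle=e^{-w_n|\alpha|^2/2}\,\big|\sqrt{1-w_n}\,\alpha\big\rangle .$$

An evolution of duration $s$ replaces $\alpha$ by $\alpha-igs$, up to a phase factor. As long as the record is blank, every crossed plane thus stays in a coherent state. Write its amplitude as $-iga_n$ just before the $n$-th reading, and as $-igb_n$ just after it. With $t_0=b_0=0$ and $\Delta=t_n-t_{n-1}$,

$$a_n=b_{n-1}+\Delta,\qquad b_n=\sqrt{1-w_n}\,a_n .$$

The probability of a blank record up to $t_n$, in channel $k$, is $e^{-\Theta_k}$ with

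$$\Theta_k=L_kg^2\sum_{r\le n}w_ra_r^2 .$$

Equation (1.1) now gives (3.2). The case $n=1$ is (a).

For (b), one needs $w_na_n^2=w(t_n^2-t_{n-1}^2)$, that is,

$$b_n^2=(b_{n-1}+\Delta)^2-w(2t_{n-1}\Delta+\Delta^2).$$

If $b_{n-1}\ge t_{n-1}/2$ and $w\le1/4$, the right-hand side is at least

$$\tfrac14t_{n-1}^2+\tfrac12t_{n-1}\Delta+\tfrac34\Delta^2\ \ge\ \tfrac14t_n^2 .$$

By induction there is a solution with $t_n/2\le b_n<a_n$, so that $0<w_n<1$.

For (c), the vertices do not contribute to $p_i(t)p_j(t)$ when $i\ne j$. Hence

$$\langle p_ip_j\rangle=S\pi_i\pi_j=p_ip_j\,e^{-\Theta_i-\Theta_j}/S .$$

The logarithmic derivative of this expression is $-\Gamma_i-\Gamma_j+\sum_k\Gamma_k\pi_k$, which gives (1.5). ∎

The readings in (b) can be as dense as one likes. They sample a process which follows $\pi(t)$ and jumps to $e_k$ at the rate $\Gamma_k\pi_k$, as in the quantum-jump description of photon counting [15]. These jumps have precisely the covariance (1.4).

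## 4. Slips and jumps

A covariance does not usually determine a random process. Equation (1.4) is also that of a diffusion, which for equal rates is the Wright–Fisher diffusion used by Pearle [4]. One might therefore expect some other detector to realize it by small slips, as proposed in [3].

Gisin [16] objected to Pearle's equation on the ground that it makes the averaged density matrix evolve nonlinearly. The next result uses only the channel probabilities, and it identifies the one process that is allowed.

### 4.1. *Uniqueness of the process*

**Proposition 4**

*In every linear scheme obeying the slip law, $p(t)$ has the distribution (3.2) at all times. If records accumulate, so that later ones include earlier ones, then $p(t)$ follows the deterministic curve $\pi(t)$ up to a random time $T$. It then jumps to a vertex and stays there.*

Nothing is assumed about the size, locality, temperature or memory of the detector and its environment.

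*Proof*. Fix $i\ne j$. For a vector $q$ with positive components, write $|q|=\sum_kq_k$ and $q\cdot\ell=\sum_kq_k\ell_k$. Using the record at time $t$, define

$$\Phi(t,q)=\int\frac{\ell_i\,\ell_j}{q\cdot\ell}\,d\mu . \tag{4.1}$$

One has $\ell_k/(q\cdot\ell)\le1/q_k$ and $\int\ell_i\,d\mu=1$. One may therefore differentiate under the integral, and $\Phi$ and its first two derivatives in $q$ are bounded, uniformly in $t$, on compact sets of positive vectors.

*Closing the equation.* By (1.1),

$$\langle p_i(t)p_j(t)\rangle=p_ip_j\,\Phi(t,p),\qquad \langle p_i(t)p_j(t)p_k(t)\rangle=-p_ip_jp_k\,\partial_k\Phi(t,p).$$

Linearity thus expresses the third moments through the second ones. The slip law becomes the integrated form of

$$\partial_t\Phi+\sum_k\Gamma_kq_k\,\partial_k\Phi=-(\Gamma_i+\Gamma_j)\,\Phi,\qquad\Phi(0,q)=1/|q| . \tag{4.2}$$

This holds first for $|q|=1$, and then for all $q$, since every term is homogeneous of degree $-1$.

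The integrated equation makes $\Phi$ locally Lipschitz in $t$. The bound on its second derivatives then makes the $\partial_k\Phi$ jointly continuous, so that (4.2) holds in the classical sense.

*Solving it.* Along the curves $q_k(t)=q_ke^{\Theta_k(t)}$, Equation (4.2) gives $\Phi(t,q(t))=e^{-\Theta_i-\Theta_j}/|q|$. In terms of $\tilde\ell_k=e^{\Theta_k}\ell_k$, this reads

$$\int\frac{\tilde\ell_i\,\tilde\ell_j}{q\cdot\tilde\ell}\,d\mu=\frac1{|q|}. \tag{4.3}$$

*Identifying the records.* Differentiate (4.3) twice along a direction $h$ with $\sum_kh_k=0$. The right-hand side is constant in that direction, and so

$$\int\frac{\tilde\ell_i\,\tilde\ell_j\,(h\cdot\tilde\ell)^2}{(q\cdot\tilde\ell)^3}\,d\mu=0 .$$

The integrand is nonnegative, so it vanishes almost everywhere. Apply this to all pairs $i\ne j$ and to the directions $h=e_k-e_1$. Almost every record is then of one of two kinds: either a single $\ell_k$ is nonzero, or all the $\tilde\ell_k$ have a common value $\gamma(y)>0$.

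Let $\Omega_0$ be the set of records of the second kind. Equation (4.3) reduces to $\int_{\Omega_0}\gamma\,d\mu=1$, so $\Omega_0$ has the probability $e^{-\Theta_k}$ in channel $k$. On $\Omega_0$, Equation (1.1) gives $p(t)=\pi(t)$. The other records of channel $k$ give $p(t)=e_k$. This is (3.2).

*The paths.* When records accumulate, $p(t)$ is a bounded martingale. Its distribution is continuous in $t$, so it has a right-continuous version. Almost surely it equals $\pi(t)$ or a vertex at every rational time, and hence at every time. Finally, a martingale in a simplex cannot leave a vertex. ∎

### 4.2. *Small slips fail by a finite margin*

The exclusion of Brownian motion does not depend on the slip law being exact. Consider one step of a linear scheme with two channels. Write $p$ for $p_1$, and put $G(p)=\langle(\delta p)^2\rangle/\big(p(1-p)\big)$. Omnès's equation asserts that $G$ is constant.

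**Proposition 5**

*Suppose that $|\delta p|\le h<1/2$ almost surely when $p=1/2$. Suppose also that, for some $c>0$, one has $|G(p)/c-1|\le\eta$ at the three points $p=1/4$, $1/2$, $3/4$. Then*

$$\eta\ \ge\ \frac{1-4h^2}{7-4h^2}, \tag{4.4}$$

*and this bound is attained. For infinitesimal slips, the least possible relative error is $1/7$.*

*Proof*. Write $\ell_1=1+z$ and $\ell_2=1-z$. At $p=1/2$ one has $\delta p=z/2$, so that $|z|\le2h$. For general $p$, Equation (1.1) gives

$$\delta p=\frac{2p(1-p)\,z}{1+(2p-1)z},\qquad G(p)=4p(1-p)\int\frac{z^2\,d\mu}{1+(2p-1)z}.$$

It follows that

$$\frac{G(1/4)+G(3/4)}2=\frac34\int\frac{z^2\,d\mu}{1-z^2/4}\le\frac{3\,G(1/2)}{4(1-h^2)} .$$

Hence $4(1-h^2)(1-\eta)\le3(1+\eta)$, which is (4.4). Equality holds for a suitable $c$ when $z=\pm2h$ with equal weights. ∎

*Note 1*: In [3], $f_0=1-\sum_kp_kf_k$. When the waves $f_k$ coincide, the rates do not depend on $p$ and Proposition 4 applies. Suppose instead that the $f_k$ are different given functions, and that this dependence on $p$ is kept. According to (1.4), the ratio $\langle\delta p_i\delta p_j\rangle/(p_ip_j\,\delta t)$ is then an affine function of $p$, minus a positive multiple of $\int n_a(\sum_kp_kf_k)^2dx$. This function is not convex on the simplex. In a linear step the ratio equals $(\Phi-1)/\delta t$, which is convex by (4.1), as is any limit of such functions. This variant has therefore no linear realization at all.

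*Note 2*: If the initial density matrix of the detector and its environment has no kernel, neither have its unitary images. The same records are then possible in all channels, and (3.2) forces $\Theta_k=0$. An exact slip law thus requires some purity, in agreement with the known obstruction to ideal measurements at positive temperature [17].

## 5. Collapse and its time scale

### 5.1. *From the slip law to collapse*

Proposition 4 supplies the last step that was missing in [3]. No Fokker–Planck equation or boundary condition is needed. The probability that collapse has occurred before $t$, with outcome $k$, is exactly $p_k(1-e^{-\Theta_k(t)})$.

Collapse therefore occurs almost surely in a finite time if and only if every $\Theta_k$ tends to infinity. In that case the outcome $k$ has the probability $|c_k|^2$. For equal rates, the time and the outcome are independent, and

$$\mathrm{Prob}(T>t)=e^{-\Theta(t)}.$$

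With the rate (1.3), this is $e^{-w\bar N(t)}$. It replaces the order-of-magnitude estimate (5.7) of [3] by an exact distribution. It also shows that a wave which stops after reaching $\mathcal N$ atoms leaves a probability $e^{-w\mathcal N}$ of no collapse.

In the model of Sections 2 and 3, take $L_k=L$ from now on. At the reading times,

$$\mathrm{Prob}(T>t)=e^{-wLg^2t^2},\qquad \varepsilon(t)=\big(1-\max_kp_k\big)\,e^{-wLg^2t^2}. \tag{5.1}$$

In the limit of dense readings, the mean collapse time is

$$\langle T\rangle=\frac{\sqrt\pi}{2g\sqrt{wL}} . \tag{5.2}$$

It depends neither on the initial state nor on the number of channels.

The Gaussian tail is an effect of coherence. Consider instead a classical Markov contagion, in which the track seeds the index $k$ at a total rate at most $CL$. In every channel, nothing at all happens with probability at least $e^{-CLt}$. Its residual weight is therefore at least $(1-\max_kp_k)\,e^{-CLt}$.

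### 5.2. *False counts*

The Gaussian rate does not rest on perfectly reliable molecules. Consider a single noisy reading at time $t$, in which each atom independently produces a report. The report is $k$ with probability $u$ if the atom has the index $k$, and with probability $u'$ otherwise, where $0<u'<u<1$. Put

$$\kappa=\sqrt{uu'}+\sqrt{(1-u)(1-u')}<1 .$$

**Proposition 6**

*With $m=\lfloor gt/8\rfloor$, one has*

$$\varepsilon(t)\le\frac{K-1}2\Big(\kappa^{m^2}+e^{-g^2t^2/4}\Big)^L. \tag{5.3}$$

*Proof*. One has $1-\max_kp_k(t)\le\sum_{j<k}\sqrt{p_j(t)p_k(t)}$. Therefore

$$\varepsilon\le\sum_{j<k}\sqrt{p_jp_k}\int\sqrt{\ell_j\ell_k}\,d\mu,\qquad\text{with}\quad\sum_{j<k}\sqrt{p_jp_k}\le\frac{K-1}2 .$$

By the Cauchy–Schwarz inequality, the overlap integral can only increase when part of the record is discarded. Keep only whether each report is $k$ or not, in the $L$ squares of Proposition 2 along the track $X_k$.

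In channel $j$, these bits are independent, with parameter $u'$. In channel $k$, the planes are independent. In each of them the distribution of the bits is a mixture of independent bits with parameter $u$ and of a remainder, whose weight is at most $e^{-g^2t^2/2}$.

Since $\sqrt{a+b}\le\sqrt a+\sqrt b$, the overlap for one plane is at most $\kappa^{m^2}+e^{-g^2t^2/4}$. Overlaps of independent planes multiply. ∎

### 5.3. *The fastest collapse*

Lieb–Robinson bounds have been used to estimate the duration of a measurement [18]. Here they bound the residual weight itself.

Consider any detector on the slab, with finite-dimensional atoms and any initial state, however entangled. Distances are taken in the maximum norm. Suppose that $H_B$ is a sum of terms $h_Z$, acting on sets $Z$ of diameter at most $R\ge1$, with $\sum_{Z\ni x}\|h_Z\|\le J$ at every site. Each $V_k$ is a sum of the same kind, supported within distance $R$ of a vertical track.

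A *reading of efficiency $w<1$* makes each atom accessible with probability $w$, independently of the others, and allows any joint measurement on the accessible atoms. The record of Proposition 3(a) can be obtained in this way.

**Proposition 7**

*Put $v=2J(R+1)^3e^R$ and $r=vt+\ln(4L)$. For every such detector, every single reading of efficiency $w$ at time $t$, and every pair $i\ne j$,*

$$\varepsilon(t)\ge\tfrac12\min(p_i,p_j)\,(1-w)^{2L(2r+1)^2}. \tag{5.4}$$

*In particular, if $w\le1/2$ and $vt\ge\ln(4L)$,*

$$\varepsilon(t)\ge\tfrac12\min(p_i,p_j)\,e^{-100\,wLv^2t^2}. \tag{5.5}$$

*Proof*. One may include the set of accessible atoms in the record, since this cannot increase $\varepsilon$. Let $Y$ be the set of atoms within distance $r$ of the tracks $i$ and $j$. It has at most $2L(2r+1)^2$ elements.

With probability $(1-w)^{|Y|}$, no atom of $Y$ is accessible. Given any such set of accessible atoms, the Appendix shows that the distributions of the record in the two channels differ by at most $1/2$ in total variation. Their common part has therefore a mass at least $1/2$. Hence

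$$\varepsilon\ge\int\min(p_i\ell_i,\,p_j\ell_j)\,d\mu\ge\tfrac12\min(p_i,p_j)\,(1-w)^{|Y|}.$$

For (5.5), use $-\ln(1-w)\le2w$ and $2r+1\le5vt$. ∎

In the model (2.1), at most two of the projectors $C_j(x)$ are nonzero in any configuration, and each term involves six sites. One may take $R=2$ and $J=12g$, so that $v$ is a numerical multiple of $g$. Comparison of (5.1) with (5.5) then shows that the exponent $wLg^2t^2$ is optimal up to a numerical factor, simultaneously in the efficiency, the length of the track and the time.

### 5.4. *Scope of the conclusion*

Within linear schemes, the conjecture of [3] has a definite answer. Its law of fluctuations can be derived exactly, with a rate proportional to the growth of local entanglement, and it leads to Born's rule in a finite time. Its Brownian mechanism is impossible, because the same law forces a single jump.

The derivation concerns a lattice detector prepared in a pure state, and not the thermal gas of [3]. Note 2 shows that exactness cannot be kept when everything is thermal, and Proposition 6 allows noise in the records only. The optimality concerns a single reading and times beyond $\ln(4L)/v$. For a pointlike source in three dimensions, the same argument would allow an exponent of order $t^3$. Whether a time-independent Hamiltonian of finite range can attain it is left open.

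### Appendix: Existence and locality of the dynamics

*Self-adjointness*

Consider the finite combinations of configurations in which finitely many atoms have the index $k$ and all others the index $0$. A configuration with $n$ atoms of index $k$ allows at most $3n+L$ transitions under (2.1). Each has the amplitude $g$ and changes $n$ by one.

The Schur test then gives $\|H_k^m\phi\|\le C_\phi^m\,m!\,\|\phi\|$ for every such vector $\phi$. These vectors are thus analytic. By Nelson's theorem [19], a symmetric operator with a dense set of analytic vectors is essentially self-adjoint, and this applies to $H_k$.

The span of the oscillator states of Proposition 1 is invariant under $H_k$ and consists of analytic vectors. Its closure is therefore invariant under the evolution. The truncations of $H_k$ to finite boxes converge on the same domain, so this evolution is also the limit of the finite-volume ones.

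*The estimate used in Proposition 7*

One uses the Lieb–Robinson bound [20] in the form given by Hastings [21]. If $\sum_{Z\ni x}\|h_Z\|\,|Z|\,e^{\operatorname{diam}Z}\le v/2$ at every site, then any operators $Q$ and $O$, supported in sets $Z$ and $Z'$, satisfy

$$\big\|[Q,\,e^{iH_Bs}Oe^{-iH_Bs}]\big\|\le2\,|Z|\,\|Q\|\,\|O\|\,e^{v|s|-\operatorname{dist}(Z,Z')}. \tag{A.1}$$

The hypothesis holds with the value of $v$ in Proposition 7, because $|Z|\le(R+1)^3$. The bound is uniform in the volume and in the size of $Z'$, so it passes to the infinite slab.

Let $O$ be supported outside $Y$, and let $k$ be $i$ or $j$. The terms $Q_Z$ of $V_k$ lie at a distance at least $r-R$ from the support of $O$, and

$$\nu=\sum_Z|Z|\,\|Q_Z\|\le JL(2R+1)^2 .$$

Duhamel's formula and (A.1) give

$$\big\|e^{iH_kt}Oe^{-iH_kt}-e^{iH_Bt}Oe^{-iH_Bt}\big\|\le\int_0^t\big\|[V_k,e^{iH_Bs}Oe^{-iH_Bs}]\big\|\,ds\le\frac{2\nu}{v}\,\|O\|\,e^{vt-r+R}. \tag{A.2}$$

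Since $2\nu e^R/v\le L(2R+1)^2/(R+1)^3\le2L$ and $e^{vt-r}=1/(4L)$, the right-hand side is at most $\|O\|/2$.

An event in the record is represented by an operator $0\le E\le1$ supported outside $Y$. Apply (A.2) to $O=E-\tfrac12$, whose norm is at most $1/2$. In each of the two channels, the probability of the event differs by at most $1/4$ from its value under $H_B$ alone. The two probabilities thus differ by at most $1/2$, as required.
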